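\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{{\bullet}}
\newcommand{\ho}{{\circ}}
\DeclareMathOperator{\wt}{wt}

\title[A short proof of the staircase tableaux formula]
{A short proof of the staircase tableaux formulas for the asymmetric
exclusion process and Askey-Wilson moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The asymmetric exclusion process (ASEP) with open boundaries is a Markov
chain of particles moving on a segment between two reservoirs. Corteel and
Williams proved that its stationary distribution, with all parameters
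general, is given by generating functions for staircase tableaux. Their
proof is a long computation with four-index matrices, whose last step is
checked by computer. We give a short, self-contained proof. We treat the
addition of a column as an operator on polynomials, and establish the
required relations by induction on the exponent of one variable. From the
same operators and the Askey-Wilson integral we also obtain the
Corteel-Williams formula for the moments of the Askey-Wilson polynomials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The asymmetric exclusion process (ASEP) goes back to \cite{MGP,Spitzer},
and has become a standard example of a system out of equilibrium. In the
version studied here, particles move on $n$ sites with hopping rates $u$
and $q$, and are exchanged with two reservoirs at rates
$\alpha,\beta,\gamma,\delta$. Derrida, Evans, Hakim, and Pasquier
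\cite{DEHP} showed that the stationary distribution can be read off from
any solution of three algebraic relations, known as the \emph{Matrix
Ansatz}. Uchiyama, Sasamoto, and Wadati \cite{USW} found a solution which
ties the model to the Askey-Wilson polynomials.

Combinatorial descriptions of the stationary distribution were first found
for special values of the rates, see for example \cite{DS,CW1}. The general
case was settled by Corteel and Williams \cite{CW}, who introduced
\emph{staircase tableaux} for this purpose. With the help of \cite{USW},
they deduced a formula for the Askey-Wilson moments.

Their theorem is easy to state, but the existing proofs are difficult. The
proof in \cite{CW} builds tableaux column by column using transfer matrices
with four indices, and verifies three infinite families of identities. In
its corrected form, it rests on a generating function identity that is
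checked with Maple \cite[Proposition 6.16]{CW}. Corteel, Mandelshtam, and
Williams \cite[Section 7]{CMW} proved a two-species generalization, by an
argument which they describe as long and technical. Laborde-Zubieta
\cite{LZ} found an insertion algorithm that matches the tableaux with a
recurrence implied by the Ansatz. As he points out \cite[Remark 3]{LZ}, his
argument takes the existence of a solution of the Ansatz from \cite{CW},
and so is not an independent proof.

In this paper we prove the theorem by a computation of about a page. Let
$x$ mark the rows of a tableau that contain neither $\beta$ nor $\delta$.
Adding a column is then described by two operators $D$ and $E$ on a
polynomial ring. Putting $J=x^{-1}(\beta D-\delta E)$, we show that
\[
uED-qDE=(D+E)J,\qquad DJ=JD,\qquad EJ=JE.
\]
These identities prove one another. If the first holds on a polynomial $f$,
then so do the other two, and if all three hold on $f$, then the first
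holds on $xf$. It remains only to check the first identity on $f=1$, which
is a statement about tableaux of size at most two.

Several ingredients come from earlier work, although we prove all of them
here. The telescoping argument of Section \ref{sec:ansatz} is from
\cite{DEHP}, in the form given in \cite[Theorem 5.2]{CW}. The column
recurrence is that of \cite[Lemma 6.5]{CW}, and Step 1 in the proof of
Theorem \ref{thm:algebra} is an operator form of the calculation in
\cite[Lemma 6.9]{CW}. Written out entry by entry, the fact that $J$
commutes with $D$ and $E$ amounts to \cite[Theorem 6.11]{CW}, which is the
hard part of that paper. What is new is to state the first identity on all
polynomials and to use it to drive an induction on the power of $x$. As a
result we need no formula for the entries of $J$ or of any product of
operators, no generating functions for pairs of columns, and no computer.

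The paper is organized as follows. Section \ref{sec:asep} defines the ASEP,
and Sections \ref{sec:tableaux} and \ref{sec:AW} state the two theorems.
Section \ref{sec:ansatz} reduces the first theorem to the Ansatz relations,
which are proved in Section \ref{sec:proof}. Section \ref{sec:AWproof}
proves the moment formula, without using \cite{USW}. Section \ref{sec:open}
lists two open problems.

\section{The exclusion process with open boundaries}\label{sec:asep}

We write $\pa$ for an occupied site and $\ho$ for a vacant one. The letters
$\sigma,\rho,\tau$ denote words in $\pa$ and $\ho$, possibly empty, and
$|\sigma|$ is the length of $\sigma$.

\begin{definition}
Fix $n\geq1$ and $\alpha,\beta,\gamma,\delta,q,u\in[0,1]$. The \emph{ASEP}
is the Markov chain on $\{\pa,\ho\}^n$ whose moves are
\begin{align*}
\ho\rho&\xrightarrow{\ \alpha\ }\pa\rho, &
\sigma\pa\ho\rho&\xrightarrow{\ u\ }\sigma\ho\pa\rho, &
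\sigma\pa&\xrightarrow{\ \beta\ }\sigma\ho,\\
\pa\rho&\xrightarrow{\ \gamma\ }\ho\rho, &
\sigma\ho\pa\rho&\xrightarrow{\ q\ }\sigma\pa\ho\rho, &
\sigma\ho&\xrightarrow{\ \delta\ }\sigma\pa.
\end{align*}
At each step, an available move is chosen with probability equal to its
label divided by $n+1$. With the remaining probability the state does not
change.
\end{definition}

A vector indexed by the states is \emph{invariant} if, as a row vector, it
is fixed by the transition matrix. Equivalently, the net flow into every
state is zero.

\section{Staircase tableaux and the steady state formula}\label{sec:tableaux}

The next two definitions are due to Corteel and Williams \cite{CW}.

\begin{definition}
Take left-justified rows of $n,n-1,\dots,1$ boxes, from top to bottom, and
call the last box of each row \emph{diagonal}. A \emph{staircase tableau}
of size $n$ places one of the letters $\alpha,\beta,\gamma,\delta$ in some
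of the boxes, in such a way that
\begin{itemize}
\item each diagonal box has a letter;
\item no letter lies to the left of a $\beta$ or $\delta$ in its row;
\item no letter lies above an $\alpha$ or $\gamma$ in its column.
\end{itemize}
Its \emph{type} is the word $\tau_1\cdots\tau_n$ in which $\tau_i=\pa$ if
the diagonal letter of the $i$th row from the top is $\alpha$ or $\delta$,
and $\tau_i=\ho$ otherwise.
\end{definition}

\begin{definition}
Give each empty box of a staircase tableau $\T$ a weight, by looking at the
nearest letter to its right. If that letter is $\beta$ the weight is $u$,
and if it is $\delta$ the weight is $q$. If it is $\alpha$ or $\gamma$,
look instead at the nearest letter below the box: the weight is $u$ for
$\alpha$ or $\delta$, and $q$ for $\beta$ or $\gamma$. The \emph{weight}
$\wt(\T)$ is the product of the letters of $\T$ and the weights of its
empty boxes.
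\end{definition}

Let $Z_\tau$ be the sum of $\wt(\T)$ over the tableaux of type $\tau$, with
$Z_\emptyset=1$, and let $Z_n=\sum_{|\tau|=n}Z_\tau$. The main theorem,
which we prove in Section \ref{sec:proof}, is the following.

\begin{theorem}[{\cite[Theorem 3.5]{CW}}]\label{thm:main}
For all values of $\alpha,\beta,\gamma,\delta,q,u$, the vector
$(Z_\tau)_{|\tau|=n}$ is invariant for the ASEP on $n$ sites. Hence,
whenever $Z_n\neq0$, the numbers $Z_\tau/Z_n$ form a stationary
distribution. If one of $\alpha u,\beta u,\gamma q,\delta q$ is positive,
then $Z_n>0$ and there is no other stationary distribution.
\end{theorem}

\section{The Askey-Wilson weight and its moments}\label{sec:AW}

Write $(t;q)_n=\prod_{j=0}^{n-1}(1-tq^j)$, and let $(t_1,\dots,t_r;q)_n$ be
the product of the $(t_j;q)_n$. For $|a|,|b|,|c|,|d|,|q|<1$, the weight
function of the Askey-Wilson polynomials and its moments are
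\[
w(\theta)=\frac{(e^{2i\theta},e^{-2i\theta};q)_\infty}
{\prod_{t=a,b,c,d}(te^{i\theta},te^{-i\theta};q)_\infty},
\qquad
\mu_k=\frac1{2\pi}\int_0^\pi(\cos\theta)^k\,w(\theta)\,d\theta .
\]
The Askey-Wilson integral \cite[Theorem 2.1]{AW} states that $\mu_0$ equals
\begin{equation}\label{eq:h0}
h_0=\frac{(abcd;q)_\infty}{(q,ab,ac,ad,bc,bd,cd;q)_\infty}.
\end{equation}
This is the only result that we use without proof, and it is needed only
for the next theorem.

\begin{theorem}[{\cite[Theorem 4.2]{CW}}]\label{thm:moments}
Put $u=1$ and
\[
\alpha=\frac{1-q}{(1+a)(1+c)},\quad \beta=\frac{1-q}{(1+b)(1+d)},\quad
\gamma=-ac\,\alpha,\quad \delta=-bd\,\beta .
\]
Then
\[
\mu_k=h_0\sum_{n=0}^k(-1)^{k-n}\binom kn\left(\frac{1-q}2\right)^{n}
\frac{Z_n}{\prod_{j=0}^{n-1}(\alpha\beta-\gamma\delta q^j)} .
\]
\end{theorem}

For other values of $a,b,c,d$ the moments are defined by analytic
continuation, so the formula extends to them.

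\section{The Matrix Ansatz relations}\label{sec:ansatz}

For $n\geq1$ put
\[
\lambda_n=\alpha\beta u^{n-1}-\gamma\delta q^{n-1}.
\]
We use the Ansatz of \cite{DEHP} and \cite[Theorem 5.2]{CW} in the
following form.

\begin{proposition}\label{prop:ansatz}
Suppose that for all words $\sigma$ and $\rho$,
\begin{align}
uZ_{\sigma\pa\ho\rho}-qZ_{\sigma\ho\pa\rho}
&=\lambda_{|\sigma|+|\rho|+2}\,(Z_{\sigma\pa\rho}+Z_{\sigma\ho\rho}),
\tag{I}\\
\beta Z_{\sigma\pa}-\delta Z_{\sigma\ho}&=\lambda_{|\sigma|+1}Z_\sigma,
\tag{II}\\
\alpha Z_{\ho\rho}-\gamma Z_{\pa\rho}&=\lambda_{|\rho|+1}Z_\rho.
\tag{III}
\end{align}
Then $(Z_\tau)_{|\tau|=n}$ is invariant for every $n\geq 1$.
\end{proposition}

\begin{proof}
Fix a state $\tau$, and let $\tau^{(i)}$ be $\tau$ with its $i$th letter
deleted. Put $t_i=\lambda_nZ_{\tau^{(i)}}$ if $\tau_i=\pa$, and
$t_i=-\lambda_nZ_{\tau^{(i)}}$ if $\tau_i=\ho$. We compute $n+1$ times the
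net flow into $\tau$. The moves at the left end contribute $t_1$, by (III),
and those at the right end contribute $-t_n$, by (II). The moves between
sites $i$ and $i+1$ contribute $t_{i+1}-t_i$: this is (I) if
$\tau_i\neq\tau_{i+1}$, and otherwise both quantities are $0$. The total is
\[
t_1+\sum_{i=1}^{n-1}(t_{i+1}-t_i)-t_n=0.\qedhere
\]
\end{proof}

\section{The proof of the steady state formula}\label{sec:proof}

We define two operators, show that they add a column to a tableau, and
prove the relations between them. The parameters are treated as
indeterminates, so the identities we obtain hold for all of their values.

\subsection{The definition of the operators}

Let $R_0=\Z[\alpha,\gamma,q,u]$ and $R=R_0[x,\beta,\delta]$.

\begin{definition}\label{def:ops}
Define $D_k,E_k\in R$ for $k\geq0$ by
\[
\begin{pmatrix}D_k\\E_k\end{pmatrix}=M^kv,\qquad
M=\begin{pmatrix}ux+\delta&\delta\\ \beta&qx+\beta\end{pmatrix},\qquad
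v=\begin{pmatrix}\alpha x+\delta\\ \gamma x+\beta\end{pmatrix}.
\]
Let $D,E\colon R\to R$ be the $R_0$-linear maps given by
\[
D(\beta^i\delta^jx^k)=(u\beta)^i(q\delta)^jD_k,\qquad
E(\beta^i\delta^jx^k)=(u\beta)^i(q\delta)^jE_k,
\]
and let $C=D+E$. Products of operators are compositions, so that
$EDf=E(Df)$.
\end{definition}

The definition gives the following rules, for $f\in R$ and
$X\in\{D,E,C\}$:
\begin{align}
X(\beta f)&=u\beta\,Xf, & X(\delta f)&=q\delta\,Xf,\label{eq:shift}\\
D(xf)&=ux\,Df+\delta\,Cf, & E(xf)&=qx\,Ef+\beta\,Cf.\label{eq:x}
\end{align}
By \eqref{eq:shift} we also have
\begin{equation}\label{eq:lambda}
X(\lambda_nf)=\lambda_{n+1}\,Xf .
\end{equation}

\subsection{The interpretation of the operators in terms of tableaux}

A row of a staircase tableau has at most one letter from
$\{\beta,\delta\}$, and such a letter is the leftmost letter of its row.
Call a row \emph{free} if it has none. Let
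\[
F_\tau=\sum_{\T\text{ of type }\tau}\wt(\T)\,
x^{\#\{\text{free rows of }\T\}} .
\]
Thus $F_\emptyset=1$, and $F_\tau$ becomes $Z_\tau$ at $x=1$.

\begin{lemma}\label{lem:column}
For every word $\sigma$, we have $F_{\sigma\pa}=DF_\sigma$ and
$F_{\sigma\ho}=EF_\sigma$.
\end{lemma}

\begin{proof}
A tableau of type $\sigma\pa$ or $\sigma\ho$ is a tableau $\T$ of type
$\sigma$ with a new column on its left. The new column does not affect the
weights of the old boxes. Suppose that $\T$ has $i$ letters $\beta$, $j$
letters $\delta$, and $k$ free rows, so that its term in $F_\sigma$ lies in
$R_0\,\beta^i\delta^jx^k$. The new boxes in the $i+j$ rows that are not
free must be empty, and together they have weight $u^iq^j$.

The other $k+1$ new boxes form a stack. It may be filled in any way such
that the bottom box has a letter and no letter lies above an $\alpha$ or
$\gamma$. The weight of an empty box of the stack is determined by the
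nearest letter below it, and each box of the stack without a $\beta$ or
$\delta$ contributes a factor $x$. Let $D'_k$ be the generating function
for the fillings with $\alpha$ or $\delta$ at the bottom, and $E'_k$ the
one for $\beta$ or $\gamma$. We must show that $D'_k=D_k$ and $E'_k=E_k$.

Clearly $D'_0=\alpha x+\delta$ and $E'_0=\gamma x+\beta$. For $k\geq1$,
take a filling counted by $D'_k$ and look at the second box from the
bottom. If it is empty, it contributes $ux$, and deleting it leaves an
arbitrary filling counted by $D'_{k-1}$. If it has a letter, then the
bottom letter is $\delta$, and deleting the bottom box leaves an arbitrary
filling counted by $D'_{k-1}+E'_{k-1}$. The same argument applies to
$E'_k$, with $qx$ and $\beta$ in place of $ux$ and $\delta$. Hence
\begin{align*}
D'_k&=uxD'_{k-1}+\delta(D'_{k-1}+E'_{k-1}),\\
E'_k&=qxE'_{k-1}+\beta(D'_{k-1}+E'_{k-1}),
\end{align*}
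which is multiplication by $M$.
\end{proof}

\begin{example}
By \eqref{eq:shift} and \eqref{eq:x},
\begin{equation}\label{eq:two}
\begin{aligned}
F_{\pa\ho}&=ED1=E(\alpha x+\delta)=qD_0E_0+\alpha\beta\,(D_0+E_0),\\
F_{\ho\pa}&=DE1=D(\gamma x+\beta)=uD_0E_0+\gamma\delta\,(D_0+E_0).
\end{aligned}
\end{equation}
Each line expands into eight monomials, one for each tableau of that type.
\end{example}

\subsection{The proof that the operators satisfy the Ansatz}

Define an $R_0$-linear operator $J$ by
\begin{equation}\label{eq:J}
x\,Jf=\beta\,Df-\delta\,Ef .
\end{equation}
It obeys the rules \eqref{eq:shift}. From the values of $D_0,E_0$ and from
\eqref{eq:x} we get
\begin{equation}\label{eq:Jx}
J1=\lambda_1,\qquad J(xf)=u\beta\,Df-q\delta\,Ef .
\end{equation}
In particular $J$ maps $R$ into $R$.

\begin{theorem}\label{thm:algebra}
As operators on $R$,
\[
uED-qDE=CJ,\qquad DJ=JD,\qquad EJ=JE .
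\]
\end{theorem}

\begin{proof}
Let $K=uED-qDE-CJ$.

\smallskip
\emph{Step 1: if $Kf=0$, then $DJf=JDf$ and $EJf=JEf$.}
Apply $D$ and $E$ to both sides of \eqref{eq:J}. By \eqref{eq:shift} and
\eqref{eq:x},
\begin{align*}
ux\,DJf+\delta\,CJf&=u\beta\,DDf-q\delta\,DEf,\\
qx\,EJf+\beta\,CJf&=u\beta\,EDf-q\delta\,EEf.
\end{align*}
On the other hand, \eqref{eq:J} with $f$ replaced by $uDf$ and by $qEf$
reads
\begin{align*}
ux\,JDf&=u\beta\,DDf-u\delta\,EDf,\\
qx\,JEf&=q\beta\,DEf-q\delta\,EEf.
\end{align*}
Subtracting, we find
\[
ux\,(DJ-JD)f=\delta\,Kf,\qquad qx\,(EJ-JE)f=\beta\,Kf .
\]
Since $R$ is an integral domain, the claim follows.

\smallskip
\emph{Step 2: if $Kf=0$, then $K(xf)=0$.}
By \eqref{eq:shift}, \eqref{eq:x}, and \eqref{eq:Jx},
\begin{align*}
ED(xf)&=E(ux\,Df+\delta\,Cf)=uqx\,EDf+u\beta\,CDf+q\delta\,ECf,\\
DE(xf)&=D(qx\,Ef+\beta\,Cf)=uqx\,DEf+q\delta\,CEf+u\beta\,DCf,\\
CJ(xf)&=C(u\beta\,Df-q\delta\,Ef)=u^2\beta\,CDf-q^2\delta\,CEf.
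\end{align*}
The terms in $CDf$ and $CEf$ cancel in $K(xf)$. Using \eqref{eq:J} with
$Cf$ in place of $f$, we are left with
\begin{align*}
K(xf)&=uqx\,(uED-qDE)f-uq\,(\beta\,DCf-\delta\,ECf)\\
&=uqx\,(uED-qDE-JC)f .
\end{align*}
Step 1 gives $JCf=CJf$, so $K(xf)=uqx\,Kf=0$.

\smallskip
\emph{Step 3: $K1=0$.}
By \eqref{eq:two}, \eqref{eq:lambda}, and \eqref{eq:Jx},
\[
(uED-qDE)1=\lambda_2(D_0+E_0)=C(\lambda_1)=CJ1 .
\]

Steps 2 and 3 show that $K(x^k)=0$ for all $k$. Then
$K(\beta^i\delta^jx^k)=(u^2\beta)^i(q^2\delta)^jK(x^k)=0$ by
\eqref{eq:shift}, so $K=0$. Step 1 now gives the other two identities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:column} and \eqref{eq:lambda}, applying $D$ or $E$
appends a letter to the index of each $F$, and raises the index of a factor
$\lambda_m$ by one. Since $J1=\lambda_1$ and $J$ commutes with $D$ and $E$,
it follows that
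\[
JF_\sigma=\lambda_{|\sigma|+1}F_\sigma .
\]
Therefore
\begin{align*}
uF_{\sigma\pa\ho}-qF_{\sigma\ho\pa}
&=CJF_\sigma=\lambda_{|\sigma|+2}(F_{\sigma\pa}+F_{\sigma\ho}),\\
\beta F_{\sigma\pa}-\delta F_{\sigma\ho}
&=x\,JF_\sigma=x\,\lambda_{|\sigma|+1}F_\sigma,\\
\alpha F_{\ho}-\gamma F_{\pa}
&=\alpha(\gamma x+\beta)-\gamma(\alpha x+\delta)=\lambda_1F_\emptyset .
\end{align*}
In the first and third lines, append the letters of $\rho$ one at a time by
applying $D$ or $E$. This leaves the coefficients $u,q,\alpha,\gamma\in R_0$
unchanged. Setting $x=1$ now gives (I), (II), and (III), so $(Z_\tau)$ is
invariant by Proposition \ref{prop:ansatz}.

For the last assertion, suppose that $\alpha u>0$. The tableau with
$\alpha$ in each diagonal box and no other letters has weight
$\alpha^nu^{n(n-1)/2}$, so $Z_n>0$. The full state can be reached from
every state, so the stationary distribution is unique. The cases $\beta u$,
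$\gamma q$, and $\delta q$ are the same, with the empty state in place of
the full one for $\beta u$ and $\gamma q$.
\end{proof}

\subsection{Applications}

The formulas of \cite[Theorem 3.6]{CW} follow at once. Summing (I) over all
$\sigma$ and $\rho$ of lengths $i-1$ and $n-i-1$ shows that the stationary
current between sites $i$ and $i+1$ is $\lambda_nZ_{n-1}/Z_n$. By Theorem
\ref{thm:main}, the probability that sites $i_1,\dots,i_m$ are all occupied
is $Z_n^{-1}$ times the total weight of the tableaux whose diagonal letters
in rows $i_1,\dots,i_m$ lie in $\{\alpha,\delta\}$.

\section{The proof of the moment formula}\label{sec:AWproof}

We show that the moments and the tableaux satisfy the same recurrence in
the parameters $b$ and $d$. For the moments we absorb a linear factor into
the weight by shifting a parameter. This is a standard device, used for
example in \cite[Section 3]{CSSW}. For the tableaux we diagonalize $M$.

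\begin{proof}[Proof of Theorem \ref{thm:moments}]
Fix $a,c,q$, and hence $\alpha$ and $\gamma$. Put $N=(1+a)(1+c)$, and for
$b\neq d$ put
\[
p(b,d)=\frac{(1+b)(1-ad)(1-cd)}{b-d}.
\]

\emph{The moments.} Let $y=2+2\cos\theta$ and
\[
m_n(b,d)=\frac1{2\pi h_0}\int_0^\pi y^n\,w(\theta)\,d\theta,
\]
so that $m_0=1$ by \eqref{eq:h0}. Replacing $d$ by $qd$ multiplies $w$ by
$(1+d)^2-dy$, and multiplies $h_0$ by $(1-ad)(1-bd)(1-cd)/(1-abcd)$. The
same holds with $b$ and $d$ exchanged. Now multiply the identity
\[
(b-d)(1-bd)\,y=(1+b)^2\bigl((1+d)^2-dy\bigr)-(1+d)^2\bigl((1+b)^2-by\bigr)
\]
by $y^nw$ and integrate. For $b\neq d$ this gives
\begin{multline}\label{eq:mrec}
(1-abcd)\,m_{n+1}(b,d)\\
=(1+b)\,p(b,d)\,m_n(b,qd)+(1+d)\,p(d,b)\,m_n(qb,d).
\end{multline}

\emph{The tableaux.} Let $F_n(x,\beta,\delta)=\sum_{|\tau|=n}F_\tau$, with
$u=1$. Each row of a tableau contributes exactly one factor $x$, $\beta$,
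or $\delta$, so $F_n$ is homogeneous of degree $n$ in these variables. Put
\[
\xi(b,d)=\frac{(1+b)(1+d)}{1-q},\qquad
z_n(b,d)=F_n\bigl(\xi(b,d),1,-bd\bigr).
\]
By homogeneity, $Z_n=\beta^nz_n(b,d)$ for the values of $\beta$ and
$\delta$ in the theorem. By Lemma \ref{lem:column} and Definition
\ref{def:ops},
\begin{equation}\label{eq:Frec}
F_{n+1}(x,\beta,\delta)=CF_n
=\begin{pmatrix}1&1\end{pmatrix}F_n(M,\beta,q\delta)\,v .
\end{equation}
At the point $(x,\beta,\delta)=(\xi(b,d),1,-bd)$ we have
\begin{gather*}
M\binom b1=\xi(b,qd)\binom b1,\qquad M\binom d1=\xi(qb,d)\binom d1,\\
Nv=p(b,d)\binom b1+p(d,b)\binom d1 ,
\end{gather*}
where $\binom b1$ and $\binom d1$ are column vectors. The first line holds
because $x-d(1+b)=qx+1+b=\xi(b,qd)$. The second holds because the entries
$v_1,v_2$ of $v$ satisfy
\[
N(v_1-dv_2)=(1+b)\bigl((1+d)(1+acd)-Nd\bigr)=(b-d)\,p(b,d).
\]
In both cases we also use the identity with $b$ and $d$ exchanged.
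Substituting in \eqref{eq:Frec}, we obtain for $b\neq d$
\begin{equation}\label{eq:zrec}
N\,z_{n+1}(b,d)=(1+b)\,p(b,d)\,z_n(b,qd)+(1+d)\,p(d,b)\,z_n(qb,d).
\end{equation}

\emph{Comparison.} We claim that $(abcd;q)_n\,m_n(b,d)=N^nz_n(b,d)$ for all
$|b|,|d|<1$. Both sides are $1$ for $n=0$. If the claim holds for $n$,
multiply \eqref{eq:mrec} by $(qabcd;q)_n$ and compare with \eqref{eq:zrec}.
This proves the claim for $n+1$ when $b\neq d$, and the case $b=d$ follows
by continuity. Since $N=(1-q)/\alpha$ and $abcd=\gamma\delta/(\alpha\beta)$,
the claim says that
\[
m_n(b,d)=\frac{(1-q)^nZ_n}{\prod_{j=0}^{n-1}(\alpha\beta-\gamma\delta q^j)} .
\]
Expanding $(\cos\theta)^k=(y/2-1)^k$ by the binomial theorem completes the
proof.
\end{proof}

\section{Open problems}\label{sec:open}

\subsection{A bijective proof}
The proof of Theorem \ref{thm:algebra} uses subtraction, so it does not
supply the combinatorial proof of (I) and (II) requested in
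\cite[Section 8.4]{CW}. However, the identities of that theorem involve
only two columns at a time.

\begin{problem}
Prove Theorem \ref{thm:algebra} by a sign-reversing involution on pairs of
columns.
\end{problem}

\subsection{Two species of particles}
The rhombic staircase tableaux of \cite{CMW} are also built one column at a
time, with a third kind of column for the second species.

\begin{problem}
Extend Theorem \ref{thm:algebra} to this third kind of column, and so
obtain a short proof of the main theorem of \cite{CMW}.
\end{problem}

\end{document}
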